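\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\vol}{vol}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\z}{\mathbf z}
\newcommand{\kk}{\mathbf k}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[Hyperbolic lattice-point counting in short intervals]
{Jumps and mean square in short intervals for the hyperbolic
lattice point problem in conjugacy classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\G$ be a cofinite Fuchsian group and $\cH$ a hyperbolic conjugacy class.
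We study the increments of the error term $E(\cH,X;z)$ in Huber's counting
problem. For every group, arithmetic or not, and every centre $z$, we prove
that the jump at $X$ is at most $\exp(C\log X/\log\log X)$. Good's theorem
gives $O(X^{2/3})$, and the new bound is attained, apart from the value of $C$,
by the modular group. For almost every $z$ we also prove that
\[
\frac1X\int_X^{2X}|E(\cH,x+Y;z)-E(\cH,x;z)|^2\,dx\sim m_{\cH}c_{\cH}Y
\]
uniformly for $1\le Y\le X^{1/4-\epsilon}$, with an explicit constant.
Both results also hold for the classical hyperbolic lattice point problem.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Upper bounds and mean square results for the classical problem}
Let $\G$ be a cofinite Fuchsian group acting on the hyperbolic plane $\HH$,
with distance $\rho$. For $z,w\in\HH$ put
\[
N(X;z,w)=\#\{\g\in\G:2\cosh\rho(z,\g w)\le X\}.
\]
The eigenvalues $s_j(1-s_j)<1/4$ of the Laplacian on $\G\backslash\HH$ give a
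main term $\sum_{1/2<s_j\le1}a_j(z,w)X^{s_j}$, which is asymptotic to
$\pi X/\vol(\G\backslash\HH)$. Let $E(X;z,w)$ be the remainder.

\begin{theorem}[Selberg, see {\cite[Ch.~12]{iwaniec}}; Chamizo \cite{chamizo}]
\label{classical}
For fixed $z,w$,
\[
E(X;z,w)\ll X^{2/3},\qquad
\frac1X\int_X^{2X}|E(x;z,w)|^2dx\ll X\log^2X .
\]
\end{theorem}

The expected pointwise bound is $X^{1/2+\epsilon}$; see Phillips and Rudnick
\cite{phirud}. Chatzakos and Dimakis \cite{chadim} proved it for almost every
$z$ when $\G$ is cocompact. For the modular group and Heegner points of
different discriminants, a power of $\log X$ is saved over Selberg's bound in
\cite{cclr}.

A necessary condition for the conjecture is that no single circle carries too
many orbit points. For the modular group and $z=w=i$ this number is governed by
$r(n-2)r(n+2)$, where $r$ counts representations as a sum of two squares, so it
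is $O(X^\epsilon)$; see \cite{friiwa,cklw}. For a general group and centre we
know of no earlier bound better than the $O(X^{2/3})$ that follows from
Theorem \ref{classical}.

\subsection{The conjugacy class problem}
Let $\cH$ be the conjugacy class of $g^\nu$, where $g\in\G$ is primitive and
hyperbolic, and let $\mu$ be the translation length of $g^\nu$. Huber
\cite{huber} introduced the counting function
\[
N(\cH,X;z)=\#\Big\{\g\in\cH:
\frac{\sinh(\rho(z,\g z)/2)}{\sinh(\mu/2)}\le X\Big\}.
\]
The quotient in this definition is the hyperbolic cosine of the distance from
$z$ to the axis of $\g$. Each axis carries $m_{\cH}$ elements of $\cH$, where
$m_{\cH}=2$ if $\cH=\cH^{-1}$ and $m_{\cH}=1$ otherwise.

\begin{theorem}[Good \cite{good}; Chatzakos--Petridis
{\cite[Theorems 1.1, 1.2]{chapet}}]\label{goodthm}
We have
\[
N(\cH,X;z)=\sum_{1/2<s_j\le1}a_j(\cH,z)X^{s_j}+E(\cH,X;z).
\]
The coefficient of $X$ is $c_{\cH}=2\mu/(\nu\vol(\G\backslash\HH))$, and for
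fixed $z$
\[
E(\cH,X;z)\ll X^{2/3},\qquad
\frac1X\int_X^{2X}|E(\cH,x;z)|^2dx\ll X\log^2X .
\]
\end{theorem}

Chatzakos \cite{chatz} studied mean values and $\Omega$-results for this error
term. Voskou \cite{voskou} proved that it is $O(X^{1/2+\epsilon})$ for almost
every $z$. Here we study its increments. Our first result, proved in section
\ref{secjumps}, concerns its jumps and has no exceptional groups or centres.

\begin{theorem}\label{result1}
There is a constant $C=C(\G,\cH)$ such that, for all $z\in\HH$ and $X\ge16$,
\[
N(\cH,X;z)-N(\cH,X^-;z)\le\exp\Big(\frac{C\log X}{\log\log X}\Big).
\]
\end{theorem}

In particular, from any centre the elements of $\cH$ counted by $N(\cH,X;z)$
have $X^{1-o(1)}$ distinct displacements. The form of the bound is optimal.

\begin{proposition}\label{result2}
Let $\G=\mathrm{PSL}_2(\mathbb Z)$ and let $\cH$ be the class of
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. There is $c>0$
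such that, for arbitrarily large $X$,
\[
N(\cH,X;i)-N(\cH,X^-;i)\ge\exp\Big(\frac{c\log X}{\log\log X}\Big).
\]
\end{proposition}

In section \ref{secmean} we turn to intervals whose length may grow like a
power of $X$, and we find the exact mean square of the increments.

\begin{theorem}\label{result3}
For almost every $z\in\HH$ and every $\epsilon>0$, as $X\to\infty$,
\[
\frac1X\int_X^{2X}|E(\cH,x+Y;z)-E(\cH,x;z)|^2dx=(m_{\cH}c_{\cH}+o(1))\,Y,
\]
uniformly for $1\le Y\le X^{1/4-\epsilon}$.
\end{theorem}

This is the variance one would get if the distances to the axes formed a
Poisson process. The proofs apply equally to the classical problem.

\begin{theorem}\label{result4}
Fix $w\in\HH$, with stabilizer $\G_w$. Theorems \ref{result1} and
\ref{result3} hold for $N(X;z,w)$ and $E(X;z,w)$, with $C=C(\G,w)$ and with
$m_{\cH}c_{\cH}$ replaced by $\pi|\G_w|/\vol(\G\backslash\HH)$.
\end{theorem}

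\begin{remark}
We do not improve the exponent $2/3$ for the error term itself at a prescribed
point. That problem remains open.
\end{remark}

\begin{remark}
For Theorem \ref{result1} we deform $\G$, once and for all, to a group with
algebraic entries. The deformation keeps the points of a circle on a plane,
and a divisor bound in a number field then applies. Chang \cite{chang} combined
specialization with divisor bounds in a different problem.
\end{remark}

\begin{remark}
Euclidean analogues of Theorem \ref{result3} go back to Bleher and Lebowitz
\cite{bleleb} and, for bounded $Y$, to Sarnak \cite{sarnak}, whose scheme of
averaging over the parameter we follow. For hyperbolic lattices, fine
statistics of directions are studied in \cite{kelkon,marvin}, and correlations
of distances at coarser scales in \cite{parpau}. Our proof groups pairs of axes
by the reflection that exchanges them, in the spirit of Elekes and Sharir
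\cite{elesha}. It counts nearby pairs by their $\G$-orbits, much as Jarn\'{\i}k
\cite{jarnik} counts chords by their difference vectors.
\end{remark}

\section{Hyperbolic geometry and counting}

\subsection{The hyperboloid model}
On $\R^3$ let $\ip ab=a_0b_0-a_1b_1-a_2b_2$, and let $|\cdot|$ be the Euclidean
norm. We identify $\HH$ with $\{z:\ip zz=1,\ z_0>0\}$ and $\G$ with a subgroup
of $SO^+(1,2)$. Put $o=(1,0,0)$ and $\kk(\theta)=(1,\cos\theta,\sin\theta)$.
We treat the two problems together.

In the conjugacy class problem, let $\cO$ be the set of $v$ with
$q:=\ip vv=-1$ such that $v^\perp\cap\HH$ is the axis of an element of $\cH$.
Put $x_v=(1+\ip vz^2)^{1/2}$ and $m=m_{\cH}$, and let $p_v$ be the point of the
axis nearest to $o$.

In the classical problem, let $\cO=\G(2w)$, so that $q:=\ip vv=4$. Put
$x_v=\ip vz$, $m=|\G_w|$ and $p_v=v/2$.

In either case write the counting function as $N(x)=\cM(x)+E(x)$, where
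$\cM(x)\sim cx$ is the main term. On $x>1$,
\begin{equation}\label{dN}
dN=m\sum_{v\in\cO,\ \ip vz>0}\delta_{x_v}.
\end{equation}
The set $\cO$ is a finite union of $\G$-orbits, and
$|v|\asymp e^{\rho(o,p_v)}$. Every $p_v$ is within bounded distance of $\G o$,
so a ball of bounded radius contains $p_v$ for only $O(1)$ vectors $v$.

Fix $C_0\ge2$ and let $\cO_X=\{v\in\cO:X/C_0\le v_0\le C_0X\}$. For large $X$,
each $v\in\cO_X$ has an angle $\theta_v$ with
\begin{equation}\label{polar}
v=v_0\,\kk(\theta_v)+O(1/X),
\end{equation}
and $p_v$ has polar coordinates $(\log X+O(1),\theta_v)$ about $o$.

\subsection{Some auxiliary lemmas}
These lemmas are used only in section \ref{secmean}.

\begin{lemma}\label{sectors}
An arc of length $\vartheta$ contains $\theta_v$ for $O(1+X\vartheta)$ vectors
$v\in\cO_X$. For $D\ge1$ there are $O(D)$ vectors $v\in\cO$ with $|v|\le D$.
The same holds for the orbit $\G o$.
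\end{lemma}

\begin{proof}
If $\vartheta=1/X$, the points $p_v$ lie in a set of bounded diameter. This
gives the first claim, and dyadic summation gives the second.
\end{proof}

\begin{lemma}\label{arcs}
If $b\in\R^3$ and $0<\kappa\le|b|/10$, the set of $\phi$ with
$|\ip b{\kk(\phi)}|\le\kappa$ consists of at most two arcs, of length
$\ll\kappa\,(|\ip bb|+\kappa|b|)^{-1/2}$.
\end{lemma}

\begin{proof}
The function $G(\phi)=\ip b{\kk(\phi)}$ equals $b_0-B\cos(\phi-\phi_0)$, with
$B^2=b_1^2+b_2^2$, and $G'^2=-\ip bb+2b_0G-G^2$. If $|\ip bb|\ge6\kappa|b|$,
then the set is empty or $|G'|\gg|\ip bb|^{1/2}$ on it. Otherwise $B\gg|b|$,
and the arcs have length $\ll(\kappa/|b|)^{1/2}$.
\end{proof}

For $L\ge1$ and an interval $I$ of length $L/X$, let $P_L(I)$ be the number of
pairs $v\ne u$ in $\cO_X$ with $|\theta_u-\theta_v|\le L/X$ and $u_0/v_0\in I$.

\begin{lemma}\label{close}
(a) If $1\in I$, then $P_L(I)\ll L^2$.

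(b) If $I$ runs over a partition of $\R$ into intervals of length $L/X$, then
$\sum_IP_L(I)^2\ll XL^3\log X$.
\end{lemma}

\begin{proof}
Since $\#\cO_X\ll X$, we may assume that $L/X$ is smaller than a suitable
constant. Given a pair $(v,u)$, choose $\g\in\G$ with $\rho(\g o,p_v)\ll1$, and
put
\[
v_*=\g^{-1}v,\qquad u_*=\g^{-1}u,\qquad o_*=\g^{-1}o.
\]
Then $v_*$ belongs to a fixed finite set and $|o_*|\asymp X$. With
$\Lambda=1+X|\theta_u-\theta_v|$ we have $\rho(p_u,p_v)\le2\log\Lambda+O(1)$.
Hence $|u_*|\ll\Lambda^2\ll L^2$. By \eqref{polar},
$\ip uv=u_0v_0(1-\cos(\theta_u-\theta_v))+O(1)$. So there is a constant $U$
such that
\begin{equation}\label{large}
|u_*|>U\quad\Longrightarrow\quad\ip{u_*}{v_*}=\ip uv\gg|u_*| .
\end{equation}

Fix $v_*$ and $u_*$. Take $\lambda\in I$, where we may assume
$\lambda\asymp1$, and put $b=u_*-\lambda v_*$. The vectors $u_*,v_*$ are
linearly independent, and $1\ll|b|\ll L^2$. Since $u_0=\ip{u_*}{o_*}$ and
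$v_0=\ip{v_*}{o_*}$, the condition $u_0/v_0\in I$ gives $\ip b{o_*}\ll L$.
The angle $\phi$ of $o_*$ therefore satisfies $\ip b{\kk(\phi)}\ll L/X$. By
Lemmas \ref{sectors} and \ref{arcs}, the number of possible $\g$ is
\begin{equation}\label{gammas}
\ll1+L\big(|\ip bb|+L/X\big)^{-1/2},\qquad
\ip bb=q-2\lambda\ip{u_*}{v_*}+q\lambda^2 .
\end{equation}

If $U$ is large and $|u_*|>U$, then $|\ip bb|\gg|u_*|$ by \eqref{large}. These
$u_*$ contribute to each $P_L(I)$
\[
\ll\sum_{|u_*|\ll L^2}\big(1+L|u_*|^{-1/2}\big)\ll L^2 .
\]
Only $O(X/L)$ intervals occur, so this suffices for both (a) and (b).

There remain finitely many pairs $(v_*,u_*)$. For each of them
$\ip{u_*}{v_*}\ne\pm q$: in the classical problem the two points are distinct,
and distinct axes of a discrete group have no common endpoint. So $\ip bb$, as
a polynomial in $\lambda$, has simple roots and does not vanish at $1$. Taking
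$\lambda=1$ in \eqref{gammas} gives $O(L)$, which proves (a). The sum over $I$
of the squares of \eqref{gammas} is $O(XL\log X)$, which proves (b).
\end{proof}

Part (a), with $L\asymp D$, gives
\begin{equation}\label{pairs}
\#\{(v,v')\in\cO_X^2:0<|v-v'|\le D\}\ll D^2\qquad(D\ge1).
\end{equation}

\section{Pointwise bounds for the jumps}\label{secjumps}

By Selberg's lemma $\G$ has a torsion-free subgroup of finite index, under
which $\cO$ splits into finitely many orbits. By \eqref{dN}, it therefore
suffices to prove the following. \emph{If $\G$ is torsion-free, $v_*\in\cO$,
$z\in\HH$ and $0<y\le X$, then at most $\exp(C\log X/\log\log X)$ vectors
$v\in\G v_*$ satisfy $\ip vz=y$.} In this section $C$ denotes constants that
depend only on $\G$ and $v_*$. Recall that every solvable subgroup of a
torsion-free Fuchsian group is cyclic.

\subsection{Specialization to a number field}
Let $S$ be a finite symmetric generating set of $\G$ that contains a generator
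of the stabilizer of a representative of each cusp. Let $A\subset\R$ be the
ring generated by the entries of the elements of $S$ and the coordinates of
$v_*$.

We use the stability theorem of Weil \cite{weil} and Marden \cite{marden}: a
homomorphism $\G\to SO^+(1,2)$ that is sufficiently close to the inclusion, and
sends parabolic elements to parabolic elements, is injective.

\begin{lemma}\label{special}
There is a ring homomorphism $a\mapsto\bar a$ from $A$ to the real algebraic
numbers such that $\g\mapsto\bar\g$ is an injective homomorphism
$\G\to SO^+(1,2)$.
\end{lemma}

\begin{proof}
The ideal of relations among the generators of $A$ is finitely generated. By
the Tarski--Seidenberg principle, these relations have real algebraic solutions
arbitrarily close to the given real solution. Each defines a ring homomorphism.
It preserves the equations of $SO(1,2)$, and it preserves the equation
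$(s-1)^3=0$ for parabolic $s$. If the solution is close enough, then
$\bar s\in SO^+(1,2)$ for $s\in S$, and $\bar s$ is parabolic whenever $s$ is.
The stability theorem now applies.
\end{proof}

Fix such a homomorphism. As $\ip{\bar v_*}{\bar v_*}=q\ne0$, the quadratic form
is nondegenerate on $\bar v_*^\perp$. Fix a number field $K$ that contains
$\bar A$ and over which this binary form is a product $l_1l_2$ of linear forms.
Call an integer of $K$ \emph{small} if all its conjugates have modulus at most
$X^C$.

\begin{lemma}\label{heights}
There is a positive integer $Q\le X^C$ such that $Q\bar\g$ has small integral
entries for every $\g\in\G$ with $\rho(o,\g o)\le2\log X+C$.
\end{lemma}

\begin{proof}
Choose a $\G$-invariant family of horoballs that avoid $o$, lie at distance at
least $1$ from each other, and have cocompact complement. Cut the segment
$[o,\g o]$ where it enters or leaves a horoball, and cut the parts outside the
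horoballs into pieces of length at most $1$. We obtain $O(\log X)$ pieces.
Choose a point of $\G o$ at bounded distance from each cut point. A piece
outside the horoballs then corresponds to a word of bounded length in $S$. A
piece of length $l$ inside a horoball corresponds to $s^k$ multiplied on both
sides by words of bounded length, with $s\in S$ parabolic and $|k|\ll e^{l/2}$.
Hence
\[
\g=s_1^{k_1}\cdots s_r^{k_r},\qquad \sum_i\log(2|k_i|)\ll\log X,
\]
where $s_i\in S$, $k_i\neq0$, and $k_i=1$ unless $s_i$ is parabolic. For
parabolic $s$ we have $\bar s^k=1+k(\bar s-1)+\binom k2(\bar s-1)^2$. So a fixed
integer $Q_0$ clears the denominators of every factor $\bar s_i^{k_i}$, and the
conjugates of its entries are $O(k_i^2)$. Take $Q=Q_0^{\lceil C\log X\rceil}$.
\end{proof}

\subsection{Proof of Theorem \ref{result1}}
Let $v_1,\dots,v_J\in\G v_*$ be the solutions of $\ip vz=y$. We may write
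$v_i=\g_iv_*$ with $\rho(z,\g_io)\le\log X+C$. In the conjugacy class problem
this uses the fact that the stabilizer of $v_*$ acts cocompactly on its axis.
After replacing $z$ by $\g_1^{-1}z$, Lemma \ref{heights} applies to every
$\g_i^{\pm1}$.

The matrix with rows $(v_i,1)$ has rank at most $3$. Its $4\times4$ minors are
zero in $A$, so the matrix with rows $(\bar v_i,1)$ also has rank at most $3$.
By Cramer's rule there are a real vector $n\ne0$ and a real number $t$, with
small integral entries, such that $\ip{\bar v_i}n=t$ for all $i$. Put
\[
\xi_i=\bar\g_i^{-1}n,\qquad \xi_i'=\xi_i-(t/q)\bar v_*,\qquad
d=\ip nn-t^2/q .
\]
Then $\ip{\xi_i}{\bar v_*}=t$, so that
\begin{equation}\label{norm}
\xi_i'\in\bar v_*^\perp,\qquad l_1(\xi_i')\,l_2(\xi_i')=\ip{\xi_i'}{\xi_i'}=d .
\end{equation}

\emph{Each vector occurs at most twice among the $\xi_i$.} The stabilizer of
$n$ in $SO^+(1,2)$ is abelian. By injectivity, $\{\g\in\G:\bar\g n=n\}$ is
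therefore a cyclic group $\langle\sigma\rangle$. If $\xi_i=\xi_j$, then
$v_j\in\langle\sigma\rangle v_i$. Suppose that $\sigma v_i\ne v_i$, and consider
$k\mapsto\ip{\sigma^kv_i}z$. If $\sigma$ is hyperbolic, this function has the
form $a_1e^{kl}+a_2+a_3e^{-kl}$. If $\sigma$ is parabolic, it is a polynomial of
degree at most $2$. It is not constant, because $z$ is not orthogonal to any
nonzero null vector. So it takes the value $y$ at most twice.

\emph{The case $d\ne0$.} There is a positive integer $Q_1\le X^C$, independent
of $i$, such that $\alpha_i=Q_1l_1(\xi_i')$ and $Q_1l_2(\xi_i')$ are small
integers. By \eqref{norm}, $\alpha_i$ determines $\xi_i$ and divides $Q_1^2d$.
The ideal $(Q_1^2d)$ has norm at most $X^C$, so it has at most
$\exp(C\log X/\log\log X)$ divisors. The conjugates of a nonzero small integer
have modulus between $X^{-C}$ and $X^C$. By Dirichlet's unit theorem, each ideal
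therefore has at most $(\log X)^C$ small generators. This bounds the number of
distinct $\xi_i$, and hence $J$, as required.

\emph{The case $d=0$.} In the classical problem the form on $\bar v_*^\perp$ is
definite. So every $\xi_i'$ is zero and $J\le2$.

In the conjugacy class problem, we claim that each $\bar v_i$ is orthogonal to
a null line contained in $n^\perp$. Indeed, the vector
$n-(t/q)\bar v_i=\bar\g_i\xi_i'$ is null and is orthogonal to both $\bar v_i$
and $n$. If it is zero, then $\bar v_i^\perp=n^\perp$, and the claim is clear.
The plane $n^\perp$ contains at most two null lines. Suppose that $\bar v_i$
and $\bar v_j$ are orthogonal to the same one, and let $g_i,g_j$ generate the
stabilizers of $v_i,v_j$ in $\G$. Then $\bar g_i$ and $\bar g_j$ both preserve
this line, so they generate a solvable group. By injectivity
$\langle g_i,g_j\rangle$ is solvable, hence cyclic. The two axes thus coincide,
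so $v_i=\pm v_j$, and $y>0$ forces $i=j$. Again $J\le2$.

This proves Theorem \ref{result1} and the corresponding part of Theorem
\ref{result4}. \qed

\subsection{An arithmetic case: the modular group}
We prove Proposition \ref{result2}. The axes of the elements of $\cH$
correspond to the integral forms $\pm(a,b,c)$ of discriminant $5$, which make
up a single class. The hyperbolic sine of the distance from $i$ to such an axis
is $|a+c|/\sqrt5$. With $n=a+c$ and $k=a-c$, the discriminant condition becomes
\[
b^2+k^2=n^2+5,\qquad k\equiv n\pmod 2.
\]
Take $n=t(t+1)$. Then $n$ is even, and $n^2+5=(2t+1)^2+(n-2)^2$ is an odd sum
of two squares. If it has $r$ distinct prime factors $p\equiv1\pmod4$, the jump
at $X=(1+n^2/5)^{1/2}$ is at least $2^r$.

The primes $p\equiv1\pmod 4$ modulo which $t^2(t+1)^2+5$ has a root include
almost all primes that split completely in a fixed number field. So the product
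of the first $r$ of them is $\exp(O(r\log r))$. By the Chinese remainder theorem
there is a positive $t$, no larger than this product, for which they all divide
$n^2+5$. Then $r\gg\log X/\log\log X$. \qed

\section{The mean square result}\label{secmean}

\subsection{Averages over the centre}
It is convenient to let the centre vary in the open cone
$\{\lambda z:\lambda>0,\ z\in\HH\}$, with Lebesgue measure. Let $\cK$ be a
compact subset of the cone, and let $W\ge\mathbf 1_{\cK}$ be smooth and
supported in a larger compact subset $\cK'$. Write $e(x)=e^{2\pi ix}$. For real
$f\in C_c^\infty(0,\infty)$ put
\[
f_v(\z)=f\big(\ip v\z/X\big),\qquad
\Sigma(\beta;\z)=\sum_{v\in\cO}f_v(\z)\,e(\beta\ip v\z).
\]
If $C_0$ is large enough, only $v\in\cO_X$ contribute for $\z\in\cK'$. The
derivatives of $f_v$ are bounded uniformly in $v\in\cO_X$ and $X$. Integration
by parts and \eqref{pairs} give, for $0<|\beta|\le1$,
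\begin{equation}\label{first}
\int_{\cK}|\Sigma(\beta;\z)|^2d\z\ll\sum_{v,v'\in\cO_X}(1+|\beta||v-v'|)^{-3}
\ll X+\beta^{-2}.
\end{equation}

For $h\in C_c^\infty(\R\setminus\{0\})$ let $\hat h(x)=\int h(s)e(sx)\,ds$.
Then
\begin{equation}\label{diag}
\int h(s)|\Sigma(s/Y;\z)|^2ds=\hat h(0)\sum_vf_v(\z)^2+S(\z),
\end{equation}
where
\[
S(\z)=\sum_{v\ne v'}f_v(\z)f_{v'}(\z)\,\hat h\big(\ip{v-v'}\z/Y\big).
\]

\begin{proposition}\label{offdiag}
Let $0<\eta<1/100$. Uniformly for $1\le Y\le X^{1/4-2\eta}$,
\[
\int_{\cK}|S(\z)|\,d\z\ll X^{1-\eta/3}.
\]
\end{proposition}

\subsection{Proof of Proposition \ref{offdiag}}
Write $V=v-v'$ and put
\[
D_0=X^{1-\eta}/Y,\qquad Z=YX^\eta,\qquad L=YX^{2\eta}.
\]
The hypothesis on $Y$ gives $D_0^2\ge XZ$ and $D_0\ge L^2$.

\emph{Short differences.} We have
$\int_{\cK}|\hat h(\ip V\z/Y)|\,d\z\ll\min(1,Y/|V|)$. By \eqref{pairs}, the
pairs with $|V|\le D_0$ contribute $O(YD_0)=O(X^{1-\eta})$.

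\emph{Orthogonality.} Pairs with $|\ip V\z|>Z$ throughout $\cK'$ contribute a
negligible amount. Split the other pairs into ranges $D<|V|\le2D$, with
$D_0\le D\ll X$, and let $S_D$ be the corresponding part of $S$. It suffices to
prove that
\begin{equation}\label{goal}
\int W|S_D|^2d\z\ll X^{2-\eta}.
\end{equation}
Put $\delta=Z/D$, which tends to $0$. For each pair in $S_D$, the unit vector
$a=V/|V|$ satisfies $|\ip a\z|\le\delta$ for some $\z\in\cK'$. Hence
$-\ip aa\gg1$.

Expand the square in \eqref{goal} over pairs $(v,v')$ and $(u,u')$, with
differences $V$ and $V'$, and insert the definition of $\hat h$. The integral
over $\z$ has phase $\ip{sV-s'V'}\z/Y$, so it is negligible unless
$|sV-s'V'|\le Z$. For fixed $s'$ this confines $s$ to an interval of length
$O(\delta)$. Since $|s|,|s'|\asymp1$, it also forces the directions of $V$ and
$\pm V'$ to differ by $O(\delta)$. Partition the unit sphere into cells
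$\omega$ of diameter and inradius $\asymp\delta$, and let $n_\omega$ count the
pairs in $S_D$ with $V/|V|\in\omega$. We obtain
\begin{equation}\label{cells}
\int W|S_D|^2d\z\ll\delta\sum_\omega n_\omega^2+1 .
\end{equation}

\emph{The pairs in one cell.} Choose one pair in $\omega$, with direction $a$,
and $\z_\omega\in\cK'$ with $|\ip a{\z_\omega}|\le\delta$. Every pair in
$\omega$ satisfies $V=|V|a+O(Z)$. This has three consequences.
\begin{enumerate}
\item[(i)] Since $\ip vV=\ip VV/2\ll D^2$, we have $\ip va\ll D+XZ/D\ll D$. By
Lemma \ref{arcs}, $\theta_v$ lies in one of two arcs of length $O(D/X)$.
\item[(ii)] The Lorentz reflection in $V^\perp$ sends $v$ to $v'$. It differs by
$O(\delta)$ from the reflection in $a^\perp$, which is bounded. Hence
$\theta_{v'}=\Phi_\omega(\theta_v)+O(\delta)$, where $\Phi_\omega$ is a
uniformly Lipschitz map of the circle.
\item[(iii)] We have $\ip V{\z_\omega}\ll Z$. The function
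$G(\theta)=\ip{\kk(\theta)}{\z_\omega}$ is uniformly Lipschitz and $\asymp1$,
and \eqref{polar} gives
\[
v_0G(\theta_v)=v_0'G(\theta_{v'})\big(1+O(Z/X)\big).
\]
\end{enumerate}

\emph{Reduction to nearby pairs.} Divide the circle into equal arcs of length
between $L/2X$ and $L/X$. By (i) and (ii), for a given cell the point
$(\theta_v,\theta_{v'})$ lies in one of
\[
\ll\frac DL\Big(1+\frac{\delta X}L\Big)=\frac DL+\frac{XZ}{L^2}
\]
products of two arcs. By the Cauchy--Schwarz inequality,
\begin{equation}\label{cs}
\sum_\omega n_\omega^2\ll\Big(\frac DL+\frac{XZ}{L^2}\Big)T .
\end{equation}
Here $T$ counts quadruples for which $(v,v')$ and $(u,u')$ belong to the same
cell, $\theta_v$ and $\theta_u$ to the same arc, and $\theta_{v'}$ and
$\theta_{u'}$ to the same arc. Dividing the relations (iii) for the two pairs
gives
\[
u_0/v_0=u_0'/v_0'+O(L/X).
\]

There are $O(D^2)$ quadruples with $u=v$ and $u'=v'$, by \eqref{pairs}. If
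$u=v$ and $u'\ne v'$, Lemma \ref{close}(a) leaves $O(L^2)$ choices for
$(v',u')$, and Lemma \ref{sectors} then leaves $O(D)$ choices for $v$. This
gives $O(DL^2)=O(D^2)$, and the case $u\ne v$, $u'=v'$ is the same. If $u\ne v$
and $u'\ne v'$, Lemma \ref{close}(b) gives $O(XL^3\log X)$. Thus
$T\ll D^2+XL^3\log X$, and \eqref{cells} and \eqref{cs} yield
\begin{align*}
\int W|S_D|^2d\z
&\ll\Big(X^{-\eta}+\frac{X^{1-2\eta}}D\Big)\big(D^2+X^{1+6\eta}Y^3\log X\big)\\
&\ll X^{2-\eta}+X^{1+5\eta}Y^4\log X .
\end{align*}
As $Y^4\le X^{1-8\eta}$, this proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{result3}}
Fix a countable family of nonnegative functions $f\in C_c^\infty(0,\infty)$
that approximate the indicator of every compact interval in $(0,\infty)$ from
above and from below. Fix a similar family of functions $h$ on
$\R\setminus\{0\}$, and take $\eta$ rational. Apply Markov's inequality and the
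Borel--Cantelli lemma to Proposition \ref{offdiag} and to \eqref{first}. For
almost every $\z$, all $f,h,\eta$, and $X=2^n\to\infty$, we get
\begin{equation}\label{ae}
\max_{1\le Y=2^j\le X^{1/4-2\eta}}|S(\z)|=o(X),\qquad
\int_{X^{-2/3}\le|\beta|\le2X^{-1/4+2\eta}}|\Sigma(\beta;\z)|^2d\beta
\ll X^{3/4+3\eta}.
\end{equation}
By Fubini's theorem, for almost every $z\in\HH$ there is $\lambda\in[1,2]$ such
that \eqref{ae} holds at $\lambda z$. Passing from $\lambda z$ to $z$ divides
$X$ and $Y$ by $\lambda$ and multiplies $\beta$ by $\lambda$. We fix such a $z$,
and from now on $X$ and $Y$ have the form $2^n/\lambda$ and $2^j/\lambda$.

Put $R(\beta)=\int f(x/X)e(\beta x)\,dE(x)$. The corresponding integral against
$d\cM$ is $O(X(1+X|\beta|)^{-3})$. Also $x_v=\ip vz+O(1/X)$ for the $O(X)$
relevant vectors $v$. So \eqref{dN} gives
\begin{equation}\label{R}
R(\beta)=m\,\Sigma(\beta;z)+O(1)\qquad(X^{-2/3}\le|\beta|\ll1).
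\end{equation}
Moreover $\sum_vf_v(z)^2\sim(c/m)X\|f\|_2^2$.

\emph{An upper bound.} We claim that, for all $B>0$,
\begin{equation}\label{upper}
\int_{-B}^B|R(\beta)|^2d\beta\ll XB+X^{3/4+3\eta}.
\end{equation}
For $|\beta|\le2X^{-2/3}$, integrate by parts in the definition of $R$.
Plancherel's theorem and the mean square bound of Theorem \ref{goodthm}, or of
Theorem \ref{classical}, show that this range contributes
$O(X^{2/3}\log^2X)$. The range up to $|\beta|\asymp X^{-1/4+2\eta}$ is covered
by \eqref{R} and the second part of \eqref{ae}. Each remaining dyadic range
$1/Y\le|\beta|\le2/Y$, up to $|\beta|=1$, contributes $O(X/Y)$. This follows
from \eqref{R}, \eqref{diag} and the first part of \eqref{ae}, with
$h\ge\mathbf 1_{[1,2]}$.

For larger $\beta$ we use $R_N(\beta)=\int f(x/X)e(\beta x)\,dN(x)$. We have
$\int_\R|R_N-R|^2\ll X$, and so $\int_{-1}^1|R_N|^2\ll X$. The function
$\Lambda(\beta)=\max(0,1-|\beta|)$ has nonnegative Fourier transform, and $R_N$
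has nonnegative coefficients. Hence, for every $\beta_0$,
\[
\int\Lambda(\beta-\beta_0)|R_N(\beta)|^2d\beta
\le\int\Lambda(\beta)|R_N(\beta)|^2d\beta\ll X .
\]
This completes the proof of \eqref{upper}.

\emph{The asymptotic formula.} Let $X'\to\infty$ and
$1\le Y'\le X'^{1/4-\epsilon}$, and take $\eta<\epsilon/4$. Choose $X$ and $Y$
as above with $X'/X\in[1,2)$ and $\tau=Y'/Y\in[1,2)$. Consider the measures
\[
d\varpi(s)=\frac{|R(s/Y)|^2}{mcX\|f\|_2^2}\,ds .
\]
By \eqref{diag}, \eqref{ae} and \eqref{R}, we have
$\int h\,d\varpi\to\int h\,ds$ for each $h$ in our family. By \eqref{upper},
$\varpi([-b,b])\ll b+o(1)$ uniformly in $b>0$. Together these give
\[
\int\frac{\sin^2\pi\tau s}{(\pi s)^2}\,d\varpi(s)=\tau+o(1),
\]
uniformly in $Y$ and $\tau$. Let $F(x)=\int_{(x,x+Y']}f(y/X)\,dE(y)$. By
Plancherel's theorem,
\[
\int|F(x)|^2dx=\int|R(\beta)|^2\frac{\sin^2\pi Y'\beta}{(\pi\beta)^2}\,d\beta
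=(1+o(1))\,mc\,XY'\|f\|_2^2 .
\]
The pointwise bound for $E$ shows that $dE$ has total variation $O(X^{2/3})$ on
$(x,x+Y']$ when $x\asymp X$. Therefore
\[
F(x)=f(x/X)\big(E(x+Y')-E(x)\big)+O(Y'X^{-1/3}),
\]
and the last term is $o(\sqrt{Y'})$. We conclude that
\[
\int f(x/X)^2\,|E(x+Y')-E(x)|^2dx=(1+o(1))\,mc\,XY'\|f\|_2^2 .
\]
Finally, approximate the indicator of $[X'/X,2X'/X]$ from above and below by
functions $f^2$. For a given accuracy, finitely many $f$ suffice for all
$X'/X\in[1,2)$. This proves Theorem \ref{result3} and the remaining part of
Theorem \ref{result4}. \qed

\end{document}
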